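\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}

\title[Falconer's distance set problem via standing waves]
{Falconer's distance set problem\\ via standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogers proved that a Strichartz estimate for the wave equation with respect to
fractal measures, in $L^p$ for some $p>1$, forces distance sets to have
positive Lebesgue measure. We give a one-page proof of his theorem. The
estimate is tested on waves that are almost standing, and Plancherel's theorem
is then applied to a radial measure that records the distances. No Bessel
functions, dyadic decompositions or trace theorems are needed. The same
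argument works with $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

The question of how few distances a set can determine goes back to
Erd\H{o}s~\cite{Erd}, who asked it for finite sets in 1946. Its continuous
version concerns the Lebesgue measure of
$$
D(E):=\{\,|x-y|\,:\, x,y\in E\,\},\qquad E\subset\R^n,\quad n\ge 2.
$$
In 1985, Falconer~\cite{F} found that this measure is positive when the
Hausdorff dimension of $E$ exceeds $(n+1)/2$, and that no threshold below
$n/2$ is possible. The following statement came to bear his name.

\begin{con}\label{falconer}
Every compact set $E\subset\R^n$ with $\dim(E)>n/2$ satisfies $|D(E)|>0$.
\end{con}

For a long time the main tool was Mattila's reduction~\cite{M} to the decay of
spherical averages of Fourier transforms of measures; see for
example~\cite{B,W,E}. In 2018, Rogers~\cite{R} showed that one can start
instead from an $L^p$-estimate for the wave equation with respect to fractal
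measures, where any $p>1$ is allowed. This is Theorem~\ref{main} below.

A proof of Conjecture~\ref{falconer} has recently been announced by
OpenAI~\cite{OAI}; see also~\cite{ILLLR}. We make no use of it. It gives the
conclusion of Theorem~\ref{main} when $\alpha\ge n/2$, but not when
$\alpha<n/2$. In that range the theorem, together with Falconer's example,
limits how much smoothing the wave equation can have.

Rogers splits a Frostman measure into dyadic pieces and compares their
spherical means with waves, using the asymptotic expansion of the Fourier
transform of the sphere. A trace theorem controls the remainders, a weight
suppresses the small distances, and the Riesz representation theorem produces
a density.

The closest work to ours is that of Ham, Ko and Lee~\cite{HKL}. They proved
that the $L^2$-estimate for $e^{it\sqrt{-\Delta}}$ is essentially equivalent
to the decay of spherical averages, and observed that the case $p=2$ of
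Rogers' result then follows from Mattila's theorem. Their argument passes by
slicing to a neighbourhood of the cone, from there to a neighbourhood of the
sphere, and then to the decay estimate by duality and the uncertainty
principle. It does not treat $p<2$.

We follow them in aiming for the spherical averages, but we get there by
testing the hypothesis on one explicit wave for each radius. The frequencies
of this wave lie in a shell of bounded width, so that it is almost standing,
and the fact that $2/\pi>1/2$ bounds its $L^1$-norm from below. No
orthogonality in time is involved, which is why every exponent $p$ is covered
at once. Nor do we quote Mattila's theorem: his integral is the squared
$L^2$-norm of a radial measure on $\R^n$, so Plancherel's theorem is enough.

The ideas in the second half of the proof have a history. Passing from shells
to spheres by means of a weight is a standard form of the uncertainty
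principle; see for example \cite{W2} or \cite[Section~3]{Liu2}. Playing the
spherical decay off against the energy is due to Mattila~\cite{M}. That an
average over rotations can replace the Bessel asymptotics in his argument was
noticed by Greenleaf, Iosevich, Liu and Palsson~\cite{GILP} and developed by
Liu~\cite{Liu1}; see also Shayya~\cite{Sh} for related variants of Mattila's
integral.

\section{Definitions and preliminaries}

Measures will be positive, finite, Borel and compactly supported. We write
$\widehat{\mu}(\xi):=\int e^{-ix\cdot\xi}\,d\mu(x)$, and similarly for
functions, and we set $\|f\|_{H^s}:=\|(1-\Delta)^{s/2}f\|_{L^2(\R^n)}$. With
$B(x,r)$ the open ball, the growth constant and the energy of a measure are
$$
[\mu]_{\alpha}:=\sup_{x\in\R^n,\ r>0}\frac{\mu(B(x,r))}{r^{\alpha}},
\qquad
I_a(\mu):=\int\!\!\int\frac{d\mu(x)\,d\mu(y)}{|x-y|^{a}}.
$$
If $[\mu]_b<\infty$ and $0<a<b$, then both $[\mu]_a$ and $I_a(\mu)$ are
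finite; see \cite[Section~2.5]{M2}.

We quote two textbook results. Frostman's lemma \cite[Theorem~2.7]{M2} says
that if $E$ is a Borel set and $0<b<\dim(E)$, then some compact subset of $E$
carries a nonzero measure with $[\mu]_b<\infty$. The energy formula
\cite[Theorem~3.10]{M2} says that
\begin{equation}\label{energy}
I_a(\mu)=c_{n,a}\int_{\R^n}|\widehat{\mu}(\xi)|^2\,|\xi|^{a-n}\,d\xi,
\qquad 0<a<n.
\end{equation}

The waves considered in \cite{R} are
$$
u(x,t):=\cos\big(t\sqrt{-\Delta}-\theta\big)u_0(x)
=\frac{1}{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi}\cos(t|\xi|-\theta)\,
\widehat{u_0}(\xi)\,d\xi,
$$
with $\theta=\frac{n-1}{4}\pi$. Our data will have compactly supported Fourier
transforms, so that $u$ is continuous. Rogers measures the smoothing with the
following exponent.\footnote{Here $X\lesssim Y$ means $X\le CY$. In
Definition~\ref{gamma}, the constant $C$ depends on $\mu$ only through the
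diameter of its support. Afterwards it may depend on $\mu$ and on the
exponents in any way, but never on $u_0$ or on the radius $R$.}

\begin{definition}\label{gamma}
We call $\gamma\ge0$ admissible for $\alpha$ if there is a $p>1$ such that
$$
\Big(\int_0^1\!\int|u(x,t)|^p\,d\mu(x)\,dt\Big)^{1/p}
\lesssim[\mu]_{\alpha}^{1/p}\,\|u_0\|_{H^{\frac{n-\alpha}{2}-\gamma}}
$$
for all even measures $\mu$ and all real, even data $u_0$. The supremum of the
admissible $\gamma$ is denoted by $\gamma_n(\alpha)$.
\end{definition}

\section{Falconer's problem via standing waves}

The following is the main theorem of \cite{R}. In the proof, the hypothesis
bounds the mass of $|\widehat{\mu}|^2$ in shells, a weight turns this into a
bound on spheres, and Plancherel's theorem turns that into distances.

\begin{theorem}[Rogers]\label{main}
Suppose that $\gamma_n(\alpha)\ge\frac{n+1}{2}-\alpha$, where
$\frac{n-1}{2}<\alpha<\frac{n+1}{2}$. Then, for Borel sets $E\subset\R^n$,
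$$
\dim(E)>\alpha\quad\Rightarrow\quad|D(E)|>0.
$$
\end{theorem}

\begin{proof}
Fix $\alpha<a<b<\dim(E)$, so that $a<n$. Take a Frostman measure of exponent
$b$ on a compact set $K\subset E$. After a dilation, we may suppose that $K$
lies in $B:=B(0,1)$. Adding to this measure its reflection in the origin, we
obtain an even measure $\mu$, supported in $B$, with $\mu(K)>0$ and with
$[\mu]_\alpha$ and $I_a(\mu)$ finite. Since
$\frac{n-\alpha}{2}-\gamma_n(\alpha)\le\frac{\alpha-1}{2}<\frac{a-1}{2}$,
Definition~\ref{gamma} and H\"older's inequality give
\begin{equation}\label{hyp}
\int_0^1\Big|\int u(x,t)\,d\mu(x)\Big|\,dt\lesssim\|u_0\|_{H^{\frac{a-1}{2}}}
\end{equation}
for real, even data $u_0$.

First we test \eqref{hyp}. For large $R$, put
$$
A_R:=\{\,\xi\,:\,R-1<|\xi|<R+1\,\},\qquad
M(R):=\int_{A_R}|\widehat{\mu}(\xi)|^2\,d\xi,
$$
and define $u_0$ by $\widehat{u_0}=\mathbf{1}_{A_R}\widehat{\mu}$. As
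$\widehat{\mu}$ is real and even, so is $u_0$, and the right-hand side of
\eqref{hyp} is $\lesssim R^{\frac{a-1}{2}}M(R)^{1/2}$. On $A_R$, the function
$\cos(t|\xi|-\theta)$ differs from $\cos(tR-\theta)$ by at most $t$. Hence
\begin{align*}
(2\pi)^n\Big|\int u(x,t)\,d\mu(x)\Big|
&=\Big|\int_{A_R}\cos(t|\xi|-\theta)\,|\widehat{\mu}(\xi)|^2\,d\xi\Big|\\
&\ge\big(|\cos(tR-\theta)|-t\big)\,M(R).
\end{align*}
The integral of the last bracket over $0\le t\le1$ tends to
$\frac{2}{\pi}-\frac12>0$ as $R\to\infty$. Thus \eqref{hyp} yields
$M(R)\lesssim R^{\frac{a-1}{2}}M(R)^{1/2}$ for large $R$, and since $M(R)$ is
finite,
\begin{equation}\label{shell}
M(R)\lesssim R^{a-1}.
\end{equation}

Next we pass to spheres. Let $d\nu=w\,d\mu$, where
$$
w(x):=\frac{1}{|B|}\int_B e^{ix\cdot\eta}\,d\eta
=\frac{1}{|B|}\int_B\cos(x\cdot\eta)\,d\eta.
$$
We have $\frac12\le w\le1$ on $B$, so that $\nu(K)>0$ and $I_a(\nu)<\infty$.
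Moreover, $\widehat{\nu}(\xi)$ is the average of $\widehat{\mu}$ over
$B(\xi,1)$. Let $\sigma_R$ be the uniform probability measure on the sphere
$\{|\xi|=R\}$. Then $\sigma_R(B(\eta,1))\lesssim R^{1-n}\mathbf{1}_{A_R}(\eta)$,
and so by Cauchy--Schwarz, Fubini and \eqref{shell},
\begin{equation}\label{sphere}
S(R):=\int|\widehat{\nu}|^2\,d\sigma_R
\lesssim\int_{\R^n}|\widehat{\mu}(\eta)|^2\,\sigma_R(B(\eta,1))\,d\eta
\lesssim R^{1-n}M(R)\lesssim R^{a-n}
\end{equation}
for large $R$. As $S$ is bounded and $a<n$, we have $S(R)\lesssim R^{a-n}$ for
all $R>0$.

Finally, let $\rho$ be the distribution of the vector $g(x-y)\in\R^n$ under
$d\nu(x)\,d\nu(y)\,dg$, where $dg$ is the Haar probability measure on $O(n)$.
Its Fourier transform is
$$
\widehat{\rho}(\xi)=\int_{O(n)}|\widehat{\nu}(g^{-1}\xi)|^2\,dg=S(|\xi|).
$$
By polar coordinates, \eqref{sphere} and \eqref{energy},
\begin{equation}\label{mattila}
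\int_{\R^n}|\widehat{\rho}(\xi)|^2\,d\xi
=\int_{\R^n}S(|\xi|)\,|\widehat{\nu}(\xi)|^2\,d\xi
\lesssim I_a(\nu)<\infty,
\end{equation}
so $\rho$ has an $L^2$ density, by Plancherel's theorem. Since
$|g(x-y)|=|x-y|$, the compact set $\{z\in\R^n:|z|\in D(K)\}$ has
$\rho$-measure at least $\nu(K)^2>0$. It therefore has positive volume, and
polar coordinates give $|D(E)|\ge|D(K)|>0$.
\end{proof}

\section{Taking $p=1$}

The hypothesis entered only through \eqref{hyp}, which is weaker than an
$L^1$-estimate and concerns a single measure. Neither the value of $\theta$
nor the restriction on $\alpha$ played any part. We have therefore proved
somewhat more than was stated.

\begin{proposition}
Let $0<a<n$ and $\theta\in\R$, and let $\mu$ be an even measure, supported in
$B(0,1)$, with $I_a(\mu)<\infty$. Suppose that \eqref{hyp} holds for all real,
even $u_0\in L^2(\R^n)$ with compactly supported Fourier transform. Then the
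image of $\mu\times\mu$ under $(x,y)\mapsto|x-y|$ is absolutely continuous.
\end{proposition}

\begin{proof}
The argument from \eqref{hyp} to \eqref{mattila} applies unchanged, so $\rho$
is absolutely continuous. If $N\subset[0,\infty)$ is a Borel null set, then,
as $\mu\le2\nu$,
\[
(\mu\times\mu)\{(x,y):|x-y|\in N\}\le4\rho\{z:|z|\in N\}=0.\qedhere
\]
\end{proof}

The left-hand side of \eqref{mattila} is a constant multiple of Mattila's
integral $\int_0^\infty S(R)^2R^{n-1}\,dR$ for $\nu$. So whenever the
hypothesis of Theorem~\ref{main} holds, however close $p$ is to one, Mattila's
$L^2$ criterion is already satisfied by a measure comparable to $\mu$.

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, Hausdorff dimension and distance sets,
\emph{Israel J. Math.} \textbf{87} (1994), 193--201.

\bibitem{E} M. B. Erdo\u{g}an, A bilinear Fourier extension theorem and
applications to the distance set problem, \emph{Int. Math. Res. Not.} (2005),
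no.~23, 1411--1425.

\bibitem{Erd} P. Erd\H{o}s, On sets of distances of $n$ points,
\emph{Amer. Math. Monthly} \textbf{53} (1946), 248--250.

\bibitem{F} K. J. Falconer, On the Hausdorff dimensions of distance sets,
\emph{Mathematika} \textbf{32} (1985), 206--212.

\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, A
group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila
integral, \emph{Rev. Mat. Iberoam.} \textbf{31} (2015), 799--810.

\bibitem{HKL} S. Ham, H. Ko and S. Lee, Dimension of divergence set of the
wave equation, arXiv:2102.12701.

\bibitem{ILLLR} K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, On the
proof of Falconer distance conjecture, arXiv:2611.13789.

\bibitem{Liu1} B. Liu, Group actions, the Mattila integral and applications,
arXiv:1705.00560.

\bibitem{Liu2} B. Liu, An $L^2$-identity and pinned distance problem,
arXiv:1802.00350.

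\bibitem{M} P. Mattila, Spherical averages of Fourier transforms of measures
with finite energy; dimension of intersections and distance sets,
\emph{Mathematika} \textbf{34} (1987), 207--228.

\bibitem{M2} P. Mattila, \emph{Fourier analysis and Hausdorff dimension},
Cambridge Stud. Adv. Math. 150, Cambridge University Press, 2015.

\bibitem{OAI} OpenAI, The Falconer distance conjecture in all dimensions,
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{R} K. M. Rogers, Falconer's distance set problem via the wave
equation, arXiv:1802.01057.

\bibitem{Sh} B. Shayya, Variants of the Mattila integral, measures with
nonnegative Fourier transforms, and the distance set problem,
\emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 2623--2644.

\bibitem{W} T. Wolff, Decay of circular means of Fourier transforms of
measures, \emph{Internat. Math. Res. Notices} (1999), no.~10, 547--567.

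\bibitem{W2} T. Wolff, \emph{Lectures on harmonic analysis}, Univ. Lecture
Ser. 29, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
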